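# A short proof that the maps preserving causal disjointness are the causally convex embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant-Stuart proved that a local isometry between globally hyperbolic spacetimes of the same dimension preserves causal disjointness if and only if it is injective with causally convex image. This characterises the morphisms of the category $\mathsf{Loc}$ of algebraic quantum field theory. We give a one-page proof directly from the definition of global hyperbolicity. The main step is that a causal curve between two points of the image meets the image in a set of parameters that is both open and closed. The same proof gives the conformal, causally simple and chiral versions. We also show that no causality assumption on the target is needed.

## 1. The theorem

We use the conventions of [GS]. A *spacetime* is a smooth, Hausdorff, paracompact, time-oriented Lorentzian manifold, not necessarily connected. All spacetimes have the same dimension $n\ge2$. Causal curves are piecewise smooth with nonzero tangent.

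Write $p\le q$ if $p=q$ or a future-directed causal curve runs from $p$ to $q$. Write $p\ll q$ if a future-directed timelike curve does. The corresponding futures and pasts are $J^\pm(p)$ and $I^\pm(p)$, and the causal and chronological *diamonds* are
$$J(p,q)=\{x:p\le x\le q\},\qquad I(p,q)=\{x:p\ll x\ll q\}.$$

Points $p,q$ are *comparable* if $p\le q$ or $q\le p$. Sets $A,B$ are *causally disjoint*, written $A\perp B$, if no point of $A$ is comparable with a point of $B$. A set is *causally convex* if it contains every causal curve whose endpoints it contains. A spacetime is *causal* if it has no closed causal curve, so that $\le$ is antisymmetric. It is *globally hyperbolic* if it is causal and every $J(p,q)$ is compact.

Let $\mathsf{GH}$ be the category of globally hyperbolic spacetimes and all local isometries. Its morphisms need not be injective or preserve time orientation. A morphism $f:M\to N$ is *overlap-monic* if, for all morphisms $g_1:O_1\to M$ and $g_2:O_2\to M$ of $\mathsf{GH}$,
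$$g_1(O_1)\perp g_2(O_2)\quad\Longrightarrow\quad fg_1(O_1)\perp fg_2(O_2).$$

**Theorem 1** (Grant-Stuart [GS, Theorem 3.27]). *For a morphism $f:M\to N$ of $\mathsf{GH}$, the following are equivalent.*

- **(a)** *$f$ is overlap-monic.*
- **(b)** *$f$ reflects $\le$ up to time-orientation reversal. That is, if $f(p)\le f(q)$, then $p$ and $q$ lie in one component of $M$, with $p\le q$ if $f$ preserves time orientation there and $q\le p$ if it reverses it.*
- **(c)** *$f$ is injective and $f(M)$ is causally convex in $N$.*

Condition (c) defines the morphisms of the category $\mathsf{Loc}$, which originates in [BFV]. The theorem thus identifies $\mathsf{Loc}$ with the subcategory of overlap-monics in $\mathsf{GH}$.

### The previous proof

The only earlier proof I know is that of [GS, §3]. It first characterises overlap-monics in the category of all spacetimes, using the topological closure of the comparability relation. A covering argument transfers this to subcategories, and specialising to causally simple spacetimes gives (a)⇔(b). For causal convexity, it lifts a curve up to its first exit from $f(M)$, proves the lift inextendible, and shows that the lift is imprisoned in a compact set.

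That proof imports three results:

1. Closedness of the causal diamonds implies that $\le$ is closed in $M\times M$ [M, Theorem 4.12].
2. Every point of every spacetime has a globally hyperbolic neighbourhood [M, Theorem 1.35].
3. Globally hyperbolic spacetimes are non-imprisoning. This is obtained there through several levels of the causal hierarchy [M, §4]; see also [BS].

### What is new

The proof in §2 invokes none of these three results and never leaves $\mathsf{GH}$.

- Causal convexity follows from the connectedness of $[0,1]$. This replaces the first-exit argument, inextendible curves and the causal hierarchy.
- Overlap-monicity is tested on two explicit chronological diamonds. This replaces the larger categories, the closures of relations and the covering argument.

Beyond the definitions, we use only the two opening facts of causality theory, which hold in every spacetime [O, Lemma 14.3 and Corollary 14.1]:

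- **(F1)** The sets $I^\pm(p)$ are open.
- **(F2)** If $p\ll q\le r$ or $p\le q\ll r$, then $p\ll r$.

The routine steps are as in [GS]: excluding the wrong time direction, deducing injectivity from antisymmetry, and pulling curves back along an embedding. The first paragraph of the proof of Lemma 2 is a variant of the standard argument that closed diamonds give closed futures and pasts; compare [BS, Lemma 3.1].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 give extensions. The removal of all causality assumptions on $N$ in §3 appears to be new.

## 2. The proof

**Lemma 2.** *In a spacetime whose causal diamonds are closed, any two incomparable points $p,q$ have open, causally convex neighbourhoods $U,V$ with $U\perp V$.*

*Proof.* Take a future-directed timelike curve $c$, defined on $[0,1]$, with $c(0)=q$. Since $p\not\le q$, the closed set $J(p,c(1))$ misses $q$. It therefore misses $q^+=c(t)$ for some small $t>0$. As $q^+\le c(1)$, this means $p\not\le q^+$. The time-reversed argument, applied to $p\not\le q^+$, gives $p^-\ll p$ with $p^-\not\le q^+$.

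Exchanging $p$ and $q$ gives $q^-\ll q$ and $p^+\gg p$ with $q^-\not\le p^+$. Put
$$U=I(p^-,p^+),\qquad V=I(q^-,q^+).$$
These sets are open by (F1) and causally convex by (F2). For $x\in U$ and $y\in V$, the relation $x\le y$ would give $p^-\le q^+$, and $y\le x$ would give $q^-\le p^+$. So $U\perp V$. ∎

**Proof of Theorem 1.** Reverse the time orientation of each component of $M$ on which $f$ reverses it. This does not affect global hyperbolicity, (a) or (c). Now $f$ is a local diffeomorphism that preserves future-directed causal curves, and (b) reads
$$f(p)\le f(q)\quad\Longrightarrow\quad p\le q. \tag{$*$}$$

**(a)⇒(b).** Let $f(p)\le f(q)$. Suppose that $p,q$ are incomparable, and take $U,V$ from Lemma 2. They are globally hyperbolic, since they contain no closed causal curve and, by causal convexity, their causal diamonds are causal diamonds of $M$. Their inclusions into $M$ then violate (a).

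So $p,q$ are comparable. If $p\not\le q$, a future-directed causal curve runs from $q$ to $p$. Its image, together with $f(p)\le f(q)$, gives a closed causal curve in $N$, which is impossible. Hence $p\le q$.

**(b)⇒(c).** If $f(p)=f(q)$, then $p\le q\le p$ by $(*)$, so $p=q$.

Let $\gamma:[0,1]\to N$ be a future-directed causal curve from $f(p)$ to $f(q)$. If $\gamma(t)=f(x)$, then $f(p)\le f(x)\le f(q)$, so $x\in J(p,q)$ by $(*)$. Therefore
$$\gamma^{-1}\big(f(M)\big)=\gamma^{-1}\big(f(J(p,q))\big).$$
The left side is open, because $f$ is an open map. The right side is closed, because $J(p,q)$ is compact. The set contains $0$, so it is all of $[0,1]$. Thus $\gamma$ lies in $f(M)$.

**(c)⇒(b).** Let $f(p)\le f(q)$. If $f(p)=f(q)$, then $p=q$. Otherwise a future-directed causal curve runs from $f(p)$ to $f(q)$. It lies in $f(M)$, and the isometry $f^{-1}:f(M)\to M$ carries it to such a curve from $p$ to $q$.

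**(b)⇒(a).** By $(*)$, incomparable points have incomparable images. ∎

## 3. Conformal maps and arbitrary targets

The proof applies unchanged to conformal maps, meaning smooth maps with $f^*g_N=e^\omega g_M$. It uses compactness of diamonds, as opposed to closedness, only in (b)⇒(c). It uses a hypothesis on $N$ only to exclude a closed causal curve in (a)⇒(b). A second connectedness argument removes that hypothesis.

**Theorem 3.** *Let $f:M\to N$ be a conformal map, where $M$ is causal with closed causal diamonds and $N$ is any spacetime. Then (b) is equivalent to:*

- **(a′)** *$f(U)\perp f(V)$ for all open, causally convex $U,V\subseteq M$ with $U\perp V$.*

*If $M$ is globally hyperbolic, both conditions are equivalent to (c).*

*Proof.* Normalise the time orientation as before. Only (a′)⇒(b) needs a new argument. We start with two observations about points $p,q\in M$.

*The sets $J^\pm(q)$ are closed.* If $x\not\le q$, the argument of Lemma 2 gives $x^-\ll x$ with $x^-\not\le q$. Then $I^+(x^-)$ is a neighbourhood of $x$ that misses $J^-(q)$. The case of $J^+(q)$ is dual.

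*The set $C=I^-(p)\setminus\{q\}$ is connected.* Let $x,y\ll p$. A timelike curve from $x$ to $p$ enters the open set $I^+(y)$ before its end, so there is $z$ with $x,y\ll z\ll p$. Timelike curves from $x$ and $y$ to $z$ lie in $I^-(p)$. Thus $I^-(p)$ is a connected manifold of dimension at least two, and it stays connected when a point is removed.

Now assume (a′). By Lemma 2, points with comparable images are comparable. Let $f(p)\le f(q)$. We must prove $p\le q$, and by comparability we may assume $q\le p$.

Every $x\in C$ satisfies $f(x)\le f(p)\le f(q)$, so $C\subseteq J^+(q)\cup J^-(q)$. These two closed sets meet only in $q$, so the connected set $C$ lies in one of them and misses the other. By (F2) and causality of $M$, the set $C$ contains the nonempty set $I^-(q)$. Hence $C\subseteq J^-(q)$. Since $p\in\overline C$, we get $p\le q$. ∎

Condition (b) makes $f$ preserve causal disjointness of all subsets. So (a′) is equivalent to overlap-monicity in any category of spacetimes and conformal maps that contains $f$ and the inclusions of the open, causally convex subsets of $M$.

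In particular, Theorem 3 contains the conformal version of Theorem 1 [GS, Remark 3.28]. It also contains the equivalence (a)⇔(b) for *causally simple* spacetimes [GS, Theorem 3.26]. These are the causal spacetimes in which $\le$ is closed, a property that passes to open, causally convex subsets.

## 4. The chiral theorem

In this section $n=2$, spacetimes are oriented, and morphisms are conformal maps preserving orientation and time orientation.

The future-directed, right-pointing null vectors form a smooth field of rays. A partition of unity gives a vector field spanning these rays, and normalising it in a complete Riemannian metric makes it complete. Let $\theta$ be its flow. The *right-moving null curves* are the increasing reparametrisations of orbit segments, and morphisms preserve them.

Write $p\preceq q$ if $q=\theta_t(p)$ for some $t\ge0$. This is the relation $\chi^+$ of [GS]. A spacetime is *$\chi^+$-simple* if $\preceq$ is closed and antisymmetric. Antisymmetry means that no orbit is periodic. Define chiral disjointness, $\chi^+$-convexity and overlap-monicity as in §1, with $\preceq$ and right-moving null curves in place of $\le$ and future-directed causal curves.

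**Theorem 4** (cf. [GS, §4.3]). *In any full subcategory of the $\chi^+$-simple spacetimes that contains the Minkowski plane, the following are equivalent for a morphism $f$: it is overlap-monic; it reflects $\preceq$; it is injective with $\chi^+$-convex image.*

*Proof.* The proof in §2 applies once we supply test regions and compact diamonds.

Since $\preceq$ is closed, two $\preceq$-incomparable points have chirally disjoint neighbourhoods. Shrink these to open rectangles in local null coordinates. Each rectangle is the image of a morphism from the Minkowski plane, obtained by reparametrising the two null coordinates separately. These two morphisms replace the inclusions of $U$ and $V$.

If $q=\theta_t(p)$ with $t\ge0$, then, since no orbit is periodic,
$$\{x:p\preceq x\preceq q\}=\{\theta_s(p):0\le s\le t\}.$$
This compact set replaces $J(p,q)$. ∎

The category $\chi\mathsf{Loc}$ of [GS] consists of the overlap-monics between those spacetimes $M$ that contain an embedded one-dimensional submanifold $S$ met at exactly one parameter value by each inextendible right-moving null curve. The Minkowski plane is one of them.

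For such $M$, the map $\mathbb R\times S\to M$, $(t,s)\mapsto\theta_t(s)$, is a continuous bijection. By invariance of domain it is a homeomorphism. It identifies $\preceq$ with the relation "$s=s'$ and $t\le t'$", which is closed and antisymmetric. So Theorem 4 applies, and the morphisms of $\chi\mathsf{Loc}$ are exactly the injective morphisms with $\chi^+$-convex image.
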